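\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_2}
\newcommand{\tb}{\mathit{tb}}
\newcommand{\rot}{\mathit{rot}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\Hom}{\mathit{Hom}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Hev}{H^{\mathrm{ev}}}
\newcommand{\Hod}{H^{\mathrm{odd}}}
\newcommand{\Taug}{T^{\mathrm{aug}}}

\begin{document}

\title{Lagrangian fillings of smoothly isotopic Legendrian knots}
\author{Claude}
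\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two Legendrian knots with the same topological type and classical invariants such that one has infinitely many orientable exact Lagrangian fillings, while all orientable fillings of the other induce a single torus of microlocal sheaves and a single torus of augmentations. This answers a question of Gao and Rutherford in the negative for fillings counted up to sheaf-theoretic equivalence. We also construct two smoothly isotopic, fillable Legendrian links with the same classical invariants such that every orientable filling of the first is connected and every orientable filling of the second is disconnected.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be an oriented Legendrian link in the standard contact $\R^3$. A {\bf filling} of $\Lambda$ will mean an embedded exact Lagrangian surface $L$ in the symplectization, oriented compatibly with $\Lambda$, that is the union of a compact piece and a positive end of $\R\times\Lambda$. The Maslov number of a filling is even, and it may be non-zero. Several features of this theory depend only on the topological type of $\Lambda$ and its Thurston--Bennequin number:

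\begin{enumerate}
\item Every filling has $\chi(L)=-\tb(\Lambda)$. See \cite{Chan}.
\item The normalized number of $2$-graded augmentations over a finite field is determined by $\tb$ and the HOMFLY-PT polynomial. See \cite{Ru,HR}.
\item In each of the twist knot types studied by Gao and Rutherford \cite{GR}, all maximal $\tb$ representatives have the same $2$-graded augmentation variety.
\end{enumerate}

This evidence led Gao and Rutherford to end \cite{GR} with the following question.

\begin{question}\label{q:main}
Is the number of fillings of a Legendrian knot, up to exact Lagrangian isotopy, determined by its topological type and $\tb$?
\end{question}

It matters that every even Maslov number is allowed. Only one of the two Chekanov--Eliashberg knots has a filling of Maslov number $0$ (see \cite{EN}), but both have fillings in the present sense.

In practice, fillings are counted by means of the objects they induce. As the rank $1$ local system on $L$ varies, we get a torus $T(L)$ of isomorphism classes of microlocal sheaves and a torus $\Taug(L)$ of DGA homotopy classes of augmentations. Both are invariant under exact Lagrangian isotopy. Invariants of this kind detect the Catalan number of fillings of the $(2,n)$ torus link \cite{Pan,STWZ} and the infinite families of \cite{CG,CN}. We work over subfields of $\Fbar$. Our main result is that the resulting count can be one or infinity within a single knot type.

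\begin{theorem}\label{thm:knots}
There are smoothly isotopic Legendrian knots $K$ and $K'$, both with $\tb=5$ and $\rot=0$, with the following properties.
\begin{enumerate}
\item $K$ has a filling, and the sets $T(L)$ and $\Taug(L)$ are the same for all fillings $L$ of $K$.
\item $K'$ has fillings $\widehat L_n$, $n\in\Z$, whose sets $T(\widehat L_n)$ over $\Fbar$ are pairwise distinct. In particular, $K'$ has infinitely many fillings up to exact Lagrangian isotopy.
\end{enumerate}
\end{theorem}

Thus Question \ref{q:main} has a negative answer when fillings are identified according to the sheaves they induce. We do not prove that the fillings of $K$ are all isotopic, so the question as literally stated is not settled. A positive answer would force $K$ to have infinitely many fillings that cannot be told apart by either torus.

For links we obtain a statement that needs no such qualification: even the topology of the fillings is not determined by the smooth link type and the classical invariants.

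\begin{theorem}\label{thm:links}
There are smoothly isotopic four-component Legendrian links $\Lambda$ and $\Lambda'$, with corresponding components Legendrian isotopic, such that:
\begin{enumerate}
\item $\Lambda$ has a filling, and every filling of $\Lambda$ is a sphere with four holes.
\item $\Lambda'$ has infinitely many fillings, and every filling of $\Lambda'$ is the disjoint union of an annulus and a torus with two holes.
\end{enumerate}
\end{theorem}

The opening question of \cite{GR} asks which augmentations are induced by fillings. For $K$ we give a complete answer in Proposition \ref{prop:K}. The non-fillable augmentations of \cite{GR} form one exceptional point of a surface. For $K$ there are asymptotically at least as many non-fillable augmentations as fillable ones, even among those having the cohomology of a filling.

\begin{corollary}\label{cor:aug}
Over $\F_q$, with $q$ a power of $2$, exactly $(q-1)^6$ homotopy classes of $2$-graded augmentations of $K$ are induced by fillings. At least $(q-1)^5(q-3)$ further classes have $H^*\Hom_+(\epsilon,\epsilon)$ isomorphic to the cohomology of a filling of $K$, as a $\Z/2$-graded vector space, and are not induced by any filling.
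\end{corollary}

The links $\Lambda$ and $\Lambda'$ consist of four parallel cables, $A,B,C,D$, of a stabilized unknot, and they differ by exchanging $B$ and $C$. In $\Lambda'$, the sublink $A\cup B$ bounds infinitely many surfaces of genus one, and $C\cup D$ bounds an annulus disjoint from them. In $\Lambda$ the two sublinks are interlaced, and this produces morphisms between their sheaves whenever two monodromies have a common eigenvalue. Since the unknot has non-zero rotation number, every filling carries local systems for which that coincidence occurs. The knots are obtained by joining the components with twisted bands.

\begin{remark}
Several ingredients come from earlier work. Mishachev \cite{Mish} showed that permuting parallel copies of an unknot can change the Legendrian type. Stabilized companions are used to restrict rulings in \cite{NT,NR}. Our infinite family is modeled on those of Casals and Ng \cite{CN}, who move a braid around one component of a satellite, in the spirit of K\'alm\'an's loop \cite{Kal}. Obstructing fillings by comparing two local systems is the idea of \cite{GR}. Single links with several topologically distinct fillings appear in \cite{CGHS}. In the opposite direction, Mark and Tosun \cite{MT} show that for slice knots with $\tb=-1$ the existence of a filling depends only on the transverse push-off.
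\end{remark}

Section \ref{sec:sheaves} recalls the sheaves and augmentations induced by a filling and isolates the two properties of them that we use. Section \ref{sec:examples} constructs the links and knots and describes their sheaf categories. Section \ref{sec:walls} establishes the obstruction (Proposition \ref{prop:wall}) and proves the results above.

\section{Sheaves from Lagrangian fillings}\label{sec:sheaves}

In this section we review the $2$-periodic sheaf category and its relation to fillings. The outcome is Lemma \ref{lem:admissible}.

\subsection{The sheaf category}
Let $\F$ be a subfield of $\Fbar$, and put $R=\F[u^{\pm1}]$ with $\deg u=2$. A {\bf complex} will mean a dg $R$-module with finitely generated cohomology. Equivalently, it is a $\Z/2$-graded complex with finite dimensional cohomology $\Hev\oplus\Hod$. It is {\bf even} if $\Hod=0$ and {\bf odd} if $\Hev=0$. Its rank is $\dim\Hev+\dim\Hod$.

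Let $\Sh(\Lambda)$ be the dg category of compactly supported constructible sheaves of complexes on the front plane, with singular support in $\Lambda$ and microlocal rank $1$. By \cite[Section 3]{STZ}, an object assigns a complex to each region of the front, and to each arc a map from the region below it to the region above it. These satisfy:
\begin{itemize}
\item[(S1)] At a cusp, the composition from the outside region, through the inside region, and back to the outside is the identity.
\item[(S2)] At a crossing, the four maps form a homotopy commutative square that is bicartesian.
\item[(S3)] The cone of the map across an arc, called the {\bf microstalk}, has rank $1$. It is even if the arc is oriented to the right and odd otherwise.
\end{itemize}
The same definition applies to fronts in $S^1\times\R$. Objects and morphisms glue over open covers, so morphism complexes have Mayer--Vietoris sequences. A Legendrian isotopy induces an equivalence of categories that preserves microstalks \cite{GKS}.

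Two adjacent strands are {\bf paired} in $F$ if the composition of the maps across them is a quasi-isomorphism. A class in $\Hev\Hom(F,F')$ is {\bf invisible} if it induces zero on every microstalk. For $\lambda\in\F^*$, the {\bf twist} $F^\lambda$ is obtained from $F$ by letting $u$ act as $\lambda u$. The equivalences of \cite{GKS} commute with twisting.

\subsection{Saddles}
Suppose the front of $\Lambda_+$ has two adjacent strands with opposite orientations. A {\bf pinch} replaces them, inside a small rectangle, with a right cusp facing a left cusp. The resulting link $\Lambda_-$ is the negative end of an exact Lagrangian saddle cobordism to $\Lambda_+$; see \cite{EHK}.

\begin{lemma}\label{lem:saddle}
An object $F\in\Sh(\Lambda_+)$ in which the two strands are paired is the same as an object $\overline F\in\Sh(\Lambda_-)$ together with an isomorphism between its microstalks on the lower arcs of the two new cusps. For two such objects there is an exact triangle
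\[
\Hom(F,F')\longrightarrow\Hom(\overline F,\overline F')\longrightarrow R,
\]
where the second map is the difference of the maps induced on those two microstalks.
\end{lemma}

\begin{proof}
Within the rectangle, $F$ is the direct sum of a constant sheaf and a rank $1$ sheaf on the half-open strip between the strands. By (S1), $\overline F$ is the direct sum of a constant sheaf and two rank $1$ sheaves on half-open wedges. In each case the morphism complexes between different summands are acyclic, and each non-constant summand has endomorphism complex $R$. The lemma follows by gluing to the part of the sheaf outside the rectangle.
\end{proof}

\subsection{Sheaves and augmentations induced by a filling}\label{sec:induced}
A filling $L$ has a conical Legendrian lift $\widetilde L\subset J^1(\R\times\R_{>0})$ with no Reeb chords. Consider the microlocal rank $1$ sheaves with singular support in $\widetilde L$ that vanish below its front. Restricting them to a slice far out in the conical end gives a set $T(L)$ of isomorphism classes in $\Sh(\Lambda)$. By \cite{GKS}, this set is unchanged by exact Lagrangian isotopies that fix the end. We use the following quantization theorem.

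\begin{proposition}[\cite{Gui,JT,Li}]\label{prop:quant}
The elements $F_\rho$ of $T(L)$ are indexed by the rank $1$ local systems $\rho$ on $L$, and there is a $\Z/2$-graded isomorphism
\[
H^*\Hom(F_\rho,F_{\rho'})\cong H^*(L;\rho^{-1}\otimes\rho').
\]
A section of $\rho^{-1}\otimes\rho'$ acts on microstalks by its restriction to $\Lambda$.
\end{proposition}

The theory of \cite{JT} allows modules over a ring spectrum as coefficients, and this includes $R$. Since $L$ is homotopy equivalent to a graph, the only obstruction to a rank $1$ object over $R$ is the parity of the Maslov class, which vanishes.

If $L$ is built from isotopies, saddles and minima, the front of $\widetilde L$ is the corresponding movie of fronts. Running the movie downward, a sheaf always extends across an isotopy or a minimum. It extends across a saddle exactly when the two strands being pinched are paired, and it then changes as in Lemma \ref{lem:saddle}. Thus $T(L)$ consists of the objects that can be carried through the whole movie.

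Now let $\Lambda$ be a knot with $\rot=0$. A $2$-graded augmentation to $\F$ is the same as a graded augmentation to $R$. We apply the main theorem of \cite{NRSSZ} with these coefficients. It gives an equivalence
\begin{equation}\label{eq:NRSSZ}
\mathit{Aug}_+(\Lambda)\simeq\Sh(\Lambda),
\end{equation}
and isomorphism classes on the left are DGA homotopy classes \cite[Proposition 5.19]{NRSSZ}. The equivalence is assembled from local matrix formulas defined over the integers, so it commutes with the automorphisms $u\mapsto\lambda u$.

A filling induces augmentations $\epsilon_\rho=\rho\circ f_L$, where $f_L:\mathcal A(\Lambda)\to\F_2[H_1(L)]$. By \cite[Proposition 3.4]{GR},
\begin{equation}\label{eq:Seidel}
H^*\Hom_+(\epsilon_\rho,\epsilon_{\rho'})\cong H^*(L;\rho^{-1}\otimes\rho')
\end{equation}
as $\Z/2$-graded vector spaces. Let $\Taug(L)$ be the set of homotopy classes of the $\epsilon_\rho$, viewed in $\Sh(\Lambda)$ through \eqref{eq:NRSSZ}. We do not need to know in advance that it agrees with $T(L)$.

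\begin{definition}
A set $\mathcal S$ of isomorphism classes in $\Sh(\Lambda)$ over $\Fbar$ is {\bf admissible} if it is closed under twisting and there is no non-zero invisible class between any two of its members.
\end{definition}

\begin{lemma}\label{lem:admissible}
For any filling $L$, the set $T(L)$ is admissible over $\Fbar$ and has exactly $(q-1)^{b_1(L)}$ elements over $\F_q$. When $\Lambda$ is a knot, the same holds for $\Taug(L)$.
\end{lemma}

\begin{proof}
Twisting does not change singular support, so it preserves $T(L)$. Every component of $L$ has non-empty boundary. Hence $\Hev(L;\rho^{-1}\otimes\rho')$ consists of sections, and a section that vanishes on $\Lambda$ is zero. This proves admissibility. If $\rho\neq\rho'$, the space of sections has dimension less than $b_0(L)$, so $F_\rho\not\cong F_{\rho'}$. This gives the count.

For a knot, $f_L$ preserves the $\Z$-grading when $H_1(L)$ is graded by the Maslov class. The twist of $\epsilon_\rho$ is therefore induced by the product of $\rho$ with the character $\lambda^{\deg/2}$. By \eqref{eq:Seidel}, $\Hev\Hom_+(\epsilon_\rho,\epsilon_{\rho'})$ is zero if $\rho\ne\rho'$, and is spanned by the identity if $\rho=\rho'$. Both assertions follow.
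\end{proof}

\section{Construction of the examples}\label{sec:examples}

We construct the links in \ref{sec:satellites} and the knots in \ref{sec:bands}. In both cases the sheaves are described by sheaves on a cylinder.

\subsection{Satellites of a stabilized unknot}\label{sec:satellites}
Let $J$ be the once stabilized unknot, drawn with four cusps and no crossings, so that $\rot(J)=\pm1$. For a closed positive braid $\beta\subset J^1S^1$ with $n$ strands, let $J(\beta)$ be the Legendrian satellite. Its front consists of $n$ nearby vertical translates of the front of $J$, with $\beta$ inserted along a smooth arc. The components of $\beta$ may be oriented in either direction.

We use four {\bf blocks}, each of which is a knot in $J^1S^1$:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c}
Block & $A$ & $B$ & $C$ & $D$\\ \hline
Strands & $2$ & $2$ & $1$ & $1$\\
Crossings & $1$ & $1$ & $0$ & $0$\\
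Direction & right & left & left & right
\end{tabular}
\end{center}
Stack them in disjoint horizontal strips, listed from bottom to top, and put
\[
\Lambda=J(A,C,B,D),\qquad \Lambda'=J(A,B,C,D).
\]
We use the same letters for the components of the satellites. Both patterns have winding number $0$ and two positive crossings, so $\tb(\Lambda)=\tb(\Lambda')=2$.

The blocks lie in solid tori $S^1\times\Delta_i\subset S^1\times\R^2=J^1S^1$, where the $\Delta_i$ are small disjoint disks. Translating the two middle disks past one another gives a smooth isotopy from $\Lambda$ to $\Lambda'$. Each component, taken alone, has the same Legendrian type in both links.

If $F\in\Sh(\beta)$, its restriction to a horizontal circle disjoint from the front is a local system of complexes on $S^1$. We call such a restriction a {\bf wall} of $F$.

\begin{lemma}\label{lem:satellite}
There is an equivalence $\Sh(J(\beta))\simeq\Sh(\beta)$ that preserves microstalks, up to shift, and pairings of strands. Twisting an object of $\Sh(J(\beta))$ by $\lambda$ multiplies the monodromy on the cohomology of each wall by $\lambda^{\pm1}$.
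\end{lemma}

\begin{proof}
A thin neighborhood of the front of $J$ has two complementary regions, and $F\in\Sh(J(\beta))$ vanishes on the unbounded one. One cusp of $J$ points into the bounded region. Take a vertical segment that crosses both branches of all $n$ copies of this cusp. It begins and ends in the bounded region and passes through the unbounded region, so the composition of the maps along it is zero. By (S1) and (S2), this composition is unchanged as the segment slides past the tips of the cusps, where it becomes the identity. Hence $F$ vanishes on the bounded region as well.

Now consider the $n$ copies of any one cusp, numbered from the bottom. For $i\le j$, let $F_{ij}$ be the complex in the region that lies inside the copies $i,\dots,j$ and no others. Put $F_{j+1,j}=0$, the value outside all of the copies. Condition (S2) says that the $F_{ij}$ form a triangular diagram of bicartesian squares, as in Waldhausen's $S$-construction:
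\[
F_{ij}\simeq\Cone(F_{1,i-1}\to F_{1j}).
\]
Restriction identifies such diagrams with the sequences $F_{11}\to\cdots\to F_{1n}$ seen along the lower branch. It also identifies them with the sequences $F_{1n}\to\cdots\to F_{nn}$ seen along the upper branch. Since $F_{1n}=0$, the resulting equivalence between the branches is a shift,
\begin{equation}\label{eq:shift}
F_{j+1,n}\simeq F_{1j}[1].
\end{equation}

The restrictions of $F$ along the four smooth arcs of $J$ therefore glue, after shifts, to a sheaf on $S^1\times\R$, and this is an equivalence of categories. The four shifts add up to $\pm2$, because $\rot(J)=\pm1$. So the last gluing uses multiplication by $u^{\pm1}$, and replacing $u$ with $\lambda u$ rescales the monodromy as stated.
\end{proof}

\subsection{From links to knots}\label{sec:bands}
A {\bf $Z$-tangle} is the following piece of a front. Two adjacent strands enter from the left, and a left cusp appears just below them. The lower entering strand crosses the upper branch of the cusp. The top two strands then end in a right cusp, and the other two exit to the right. Topologically, this is a left-handed half twist.

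\begin{lemma}\label{lem:Z}
In every object, the two strands entering a $Z$-tangle are paired.
\end{lemma}

\begin{proof}
Let $U_-$ and $U_+$ be the complexes below and above the tangle. Let $X$ be the complex between the entering strands and $Y$ the complex between the exiting strands. The crossing gives a bicartesian square formed by $Y\to U_-\to X$ and $Y\to U_+\to X$. By (S1), the compositions $U_-\to Y\to U_-$ and $U_+\to X\to U_+$ are identities.

Write $Y\simeq U_-\oplus m$, where $m$ is the fiber of $Y\to U_-$ and has rank $1$. Since the square is bicartesian, $m$ is also the fiber of $U_+\to X$. That map is split injective, so $m\to Y\to U_+$ is zero. Thus
\[
\Cone(Y\to U_+)\simeq m[1]\oplus\Cone(U_-\to Y\to U_+).
\]
The left side is a microstalk and has rank $1$, so $U_-\to Y\to U_+$ is a quasi-isomorphism. By commutativity of the square, it agrees with $U_-\to X\to U_+$.
\end{proof}

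Choose three disjoint smooth bands that join the components of $\Lambda$ into an oriented knot. Carry them to $\Lambda'$ by the smooth isotopy. For each link and each band, approximate the core by a Legendrian arc and push a finger of the link along this arc, until two cusps face one another. Replacing the cusps by two parallel strands gives a band sum along the same core, with some number of half twists.

Inserting a row of $Z$-tangles into these strands adds any desired number of left-handed half twists. We insert at least one in each band. We choose the numbers so that the band sums respect orientations and corresponding bands of $\Lambda$ and $\Lambda'$ have the same twisting. The results are smoothly isotopic oriented Legendrian knots, $K$ and $K'$.

Pinch each band just to the left of its row of $Z$-tangles. The $Z$-tangles can then be removed by Reidemeister I moves, and the fingers retract. So $K$ and $K'$ are obtained from $\Lambda$ and $\Lambda'$ by a Legendrian isotopy followed by three saddles. In particular, $\tb(K)=\tb(K')=5$.

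By Lemma \ref{lem:Z}, the pinched strands are paired in every object. Applying Lemma \ref{lem:saddle} three times gives a functor $F\mapsto\overline F$ from $\Sh(K)$ to $\Sh(\Lambda)$ and an exact triangle
\begin{equation}\label{eq:bands}
\Hom(F,F')\longrightarrow\Hom(\overline F,\overline F')\longrightarrow R^3.
\end{equation}
The same holds for $K'$ and $\Lambda'$.

\begin{lemma}\label{lem:bands}
The map $F\mapsto\overline F$ is surjective on isomorphism classes, and over $\F_q$ its fibers have at most $(q-1)^3$ elements. It takes admissible sets to admissible sets.
\end{lemma}

\begin{proof}
A lift of $\overline F$ is a choice of three isomorphisms between rank $1$ complexes of equal parity. This gives the first sentence. The functor commutes with twisting. An invisible class in $\Hev\Hom(\overline F,\overline F')$ maps to zero in \eqref{eq:bands}, so it lifts to an invisible class in $\Hev\Hom(F,F')$. If $F$ and $F'$ lie in an admissible set, the lift is zero.
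\end{proof}

\section{Walls of Lagrangian fillings}\label{sec:walls}

We first restrict the walls of a sheaf that comes from a filling. We then treat $\Lambda$ and $K$ in \ref{sec:K}, and $\Lambda'$ and $K'$ in \ref{sec:Kprime}. Corollary \ref{cor:aug} is proved in \ref{sec:nonfill}.

\subsection{The obstruction}
Let $F$ be an object of $\Sh(\Lambda)$ or $\Sh(\Lambda')$, viewed on $S^1\times\R$ by Lemma \ref{lem:satellite}. Let
\[
V_1\longrightarrow V_2\longrightarrow V_3
\]
be its walls between consecutive blocks. We call $V_2$ the {\bf middle wall}. In both links the lowest block is $A$ and the highest is $D$. Hence $V_1$ is even of rank $2$, and $V_3$ is odd of rank $1$. The two middle blocks are oriented to the left, so the cones of both maps are odd. The long exact sequences give
\begin{equation}\label{eq:surjinj}
\Hev V_1\twoheadrightarrow\Hev V_2,\qquad \Hod V_2\hookrightarrow\Hod V_3.
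\end{equation}

\begin{proposition}\label{prop:wall}
Suppose $F$ belongs to an admissible set. In the case of $\Lambda$, the middle wall of $F$ is even of rank $1$. In the case of $\Lambda'$, it is zero.
\end{proposition}

\begin{proof}
The Euler characteristic of $V_2$ is $1$ for $\Lambda$ and $0$ for $\Lambda'$. It therefore suffices to show that $\Hev V_2$ and $\Hod V_2$ cannot both be non-zero. Suppose that they are.

Put $F'=F^\lambda$, with walls $V_i'$. By Lemma \ref{lem:satellite}, we can choose $\lambda\in\Fbar^*$ so that the monodromies of $\Hev V_2$ and $\Hod V_2'$ have a common eigenvalue. There is then a non-zero map of local systems $\Hev V_2\to\Hod V_2'$. The category of local systems on a circle is hereditary, so each wall is the direct sum of its even and odd cohomology. Hence this map is induced by a class $\eta\in\Hod\Hom_{S^1}(V_2,V_2')$.

Cover $S^1\times\R$ by a lower part and an upper part that overlap in a thin annulus around the middle wall. Denote the restrictions by $F_\pm$ and $F'_\pm$. The Mayer--Vietoris sequence contains
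\[
\bigoplus_\pm\Hod\Hom(F_\pm,F'_\pm)\longrightarrow\Hod\Hom_{S^1}(V_2,V'_2)\stackrel{\delta}{\longrightarrow}\Hev\Hom(F,F').
\]
The class $\delta\eta$ restricts to zero on both parts, so it is invisible. By admissibility it is zero. Thus $\eta=\eta_-+\eta_+$, where $\eta_\pm$ is the restriction of an odd morphism $F_\pm\to F'_\pm$.

The class $\eta_-$ commutes with the maps from the first wall to the second. So the composition
\[
\Hev V_1\twoheadrightarrow\Hev V_2\stackrel{\eta_-}{\longrightarrow}\Hod V_2'
\]
factors through $\Hod V_1'=0$. Similarly, the composition
\[
\Hev V_2\stackrel{\eta_+}{\longrightarrow}\Hod V_2'\hookrightarrow\Hod V_3'
\]
factors through $\Hev V_3=0$. By \eqref{eq:surjinj}, both $\eta_-$ and $\eta_+$ vanish on $\Hev V_2$. This contradicts the choice of $\eta$.
\end{proof}

\subsection{Fillings of $\Lambda$ and $K$}\label{sec:K}

\begin{lemma}\label{lem:count}
Over $\F_q$, at most $(q-1)^3$ isomorphism classes in $\Sh(\Lambda)$ have an even middle wall.
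\end{lemma}

\begin{proof}
Let $F$ be such an object, so that $V_2$ has rank $1$. All stalks of the lower part $F_-$ are even, so $F_-$ is a diagram of ordinary vector spaces. It consists of a rank $2$ local system $V_1$ with monodromy $M$, a line $\ell$ coming from the region between the strands of $A$, and a surjection $V_1\to V_2$.

At the crossing of $A$, (S2) says that $M\ell\neq\ell$. Hence $M$ is a companion matrix, and $(V_1,\ell)$ is determined by the characteristic polynomial of $M$. The eigenspaces of a companion matrix are lines, so the kernel of $V_1\to V_2$ is determined by its monodromy $t_1$. If $t_2$ is the monodromy of $V_2$, it follows that $F_-$ is determined by $(t_1,t_2)\in(\F_q^*)^2$.

For the upper part, extend $V_2$ constantly in the vertical direction and put $G=\Cone(V_2\to F_+)$. Then $G$ vanishes below $B$, equals $V_2[1]$ above $D$, and has only odd stalks. Up to a shift, it is a diagram of the same kind as $F_-$. It is therefore determined by $t_2$ and one further element $t_3\in\F_q^*$. We recover $F_+$ as the fiber of $G\to V_2[1]$.

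Finally, $F$ is obtained by gluing $F_-$ to $F_+$ along $V_2$. Every even automorphism of $V_2$ is a scalar, and scalars extend to $F_-$. So $F$ is determined by $(t_1,t_2,t_3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}(1)]
Pinch the upper strand of $A$ with $C$, and slide the two new cusps toward the crossing of $A$. A Reidemeister I move then turns $A\cup C$ into a single strand oriented to the right. In the same way, one pinch turns $B\cup D$ into a single strand oriented to the left. What remains is two oppositely oriented parallel copies of $J$. A third pinch turns these into the standard unknot. So $\Lambda$ has a filling.

Let $L$ be any filling. Since $\chi(L)=-2$, we have $b_1(L)=b_0(L)+2$. By Lemma \ref{lem:admissible} and Proposition \ref{prop:wall}, every element of $T(L)$ has an even middle wall. Counting over $\F_4$ with Lemma \ref{lem:count} gives $3^{b_0(L)+2}\le3^3$. Thus $L$ is connected. It has four boundary components and $\chi(L)=-2$, so it has genus $0$.
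\end{proof}

Attaching the three saddles to a filling of $\Lambda$ gives a filling of $K$. In particular, $\rot(K)=0$ by \cite{Chan}. The next statement implies Theorem \ref{thm:knots}(1).

\begin{proposition}\label{prop:K}
For every filling $L$ of $K$ and every subfield $\F\subset\Fbar$,
\[
T(L)=\Taug(L)=\{F\in\Sh(K)\mid \overline F\text{ has an even middle wall}\}/\cong.
\]
\end{proposition}

\begin{proof}
Call the right side $\mathcal U$. Over $\Fbar$, both $T(L)$ and $\Taug(L)$ are admissible by Lemma \ref{lem:admissible}. They are contained in $\mathcal U$ by Lemma \ref{lem:bands} and Proposition \ref{prop:wall}. The parity of a wall is unaffected by field extension, so these inclusions hold over every $\F$.

Since $\tb(K)=5$, we have $b_1(L)=6$. Over $\F_q$, each of the two sets therefore has exactly $(q-1)^6$ elements. By Lemmas \ref{lem:count} and \ref{lem:bands}, $\mathcal U$ has at most $(q-1)^3(q-1)^3$ elements. This proves equality over finite fields. Every object over $\F$ is defined over a finite subfield, so equality holds in general.
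\end{proof}

\subsection{Fillings of $\Lambda'$ and $K'$}\label{sec:Kprime}
An object of $\Sh(\Lambda')$ with zero middle wall is a direct sum $F_1\oplus F_2$, where $F_1\in\Sh(A\cup B)$ and $F_2\in\Sh(C\cup D)$. The sheaf $F_2$ is a rank $1$ local system on the strip between $C$ and $D$. From bottom to top, the stalks of $F_1$ are
\[
0\longrightarrow\ell\longrightarrow E\longrightarrow E/\ell'\longrightarrow0,
\]
where $E$ is an even local system of rank $2$. The line $\ell$ jumps at the crossing of $A$, and $\ell'$ jumps at the crossing of $B$.

Place these crossings over different points of $S^1$, and cut the circle at the crossing of $B$. Let $M$ be the monodromy of $E$, taken in the direction for which $\ell$ jumps to $M\ell$ at the crossing of $A$. By (S2), the objects $F_1$ correspond to the triples
\[
(M,\ell,\ell'),\qquad M\ell\ne\ell,\quad M\ell'\neq\ell'.
\]
The two crossings divide $S^1$ into two arcs. The upper strand of $A$ is paired with the lower strand of $B$ over the first arc exactly when $\ell\neq\ell'$. They are paired over the second arc exactly when $M\ell\neq\ell'$.

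\begin{proposition}\label{prop:family}
The link $\Lambda'$ has fillings $L_n$, $n\in\Z$, such that $T(L_n)$ consists of all the sums $F_1\oplus F_2$ for which
\[
\ell'\notin\{M^n\ell,\,M^{n+1}\ell\}.
\]
Over $\Fbar$, these sets are pairwise distinct.
\end{proposition}

\begin{proof}
We describe $L_0$ from the top down. First pinch $C$ with $D$, retract the resulting unknot, and cap it off. An object survives this step exactly when $C$ and $D$ are paired, that is, when its middle wall is zero. The part that remains is $F_1$.

Next pinch the upper strand of $A$ with the lower strand of $B$, once over each of the two arcs. The object survives exactly when $\ell'\notin\{\ell,M\ell\}$. After the new cusps are slid toward the crossings, two Reidemeister I moves leave a pair of oppositely oriented parallel copies of $J$. By Lemma \ref{lem:satellite}, these two strands are paired in every object. Pinch them and cap off the resulting unknot. The description of $T(L_0)$ follows from Section \ref{sec:induced}.

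Now consider the Legendrian loop of $\Lambda'$ that moves the crossing of $A$ once around $J$. We keep $A$ in a thin tube around its own copy of $J$, and we keep the other components fixed. The corresponding family of sheaves is constant in time away from this tube, as are the vertical maps across the tube. In particular, the walls between blocks are constant on each arc of $J$.

The identifications \eqref{eq:shift} at the cusps are constant as well. Indeed, for a wall between blocks, \eqref{eq:shift} comes from a bicartesian square whose corners are two wall regions and two regions with zero stalk, all outside the tube. So $E$, $\ell'$ and $F_2$ do not change. Over a given point of $S^1$, the line $\ell$ changes only when the crossing passes that point. The loop therefore acts by
\[
(M,\ell,\ell')\longmapsto(M,M^{\pm1}\ell,\ell').
\]
Concatenating $L_0$ with the traces of the powers of this loop gives the $L_n$.

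Finally, let $m<n$. Take $M$ diagonal, with ratio of eigenvalues of order greater than $n-m+1$. Take $\ell$ to be any line that is not an eigenline, and put $\ell'=M^m\ell$. The corresponding objects lie in $T(L_n)$ and not in $T(L_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knots}(2)]
Let $\widehat L_n$ be the filling of $K'$ obtained from $L_n$ by attaching the three saddles. Its existence shows that $\rot(K')=0$. The set $T(\widehat L_n)$ is the preimage of $T(L_n)$ under $F\mapsto\overline F$. This map is surjective by Lemma \ref{lem:bands}, so the preimages are pairwise distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}(2)]
Proposition \ref{prop:family} provides infinitely many fillings. Let $L$ be any filling of $\Lambda'$, and take $F\in T(L)$. By Proposition \ref{prop:wall}, $F=F_1\oplus F_2$. The projection onto $F_1$ acts as $1$ on the microstalks along $A\cup B$ and as $0$ along $C\cup D$. By Proposition \ref{prop:quant}, it corresponds to a locally constant function on $L$. Hence $L$ is the disjoint union of a filling of $A\cup B$ and a filling of $C\cup D$.

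No single block has a filling. Its microstalks on $S^1\times\R$ would all have the same parity, so the stalk above the block could not vanish, contrary to Lemma \ref{lem:satellite}. Both pieces of $L$ are therefore connected. Their Euler characteristics are $-\tb(A\cup B)=-2$ and $-\tb(C\cup D)=0$, which determines their topology.
\end{proof}

\subsection{Non-fillable augmentations of $K$}\label{sec:nonfill}

\begin{proof}[Proof of Corollary \ref{cor:aug}]
The first statement follows from Proposition \ref{prop:K}. For the second, note that the sublinks $A\cup B$ and $C\cup D$ of $\Lambda$ are separately isotopic to those of $\Lambda'$. Let $F_1$ be one of the $(q-1)^3$ objects of $\Sh(A\cup B)$ induced by the genus one component of $L_0$, with wall $E$ as above. Let $F_2$ be a rank $1$ odd local system $N$ on the strip between $C$ and $D$. Choose the monodromy of $N$ not to be an eigenvalue of the monodromy of $E$. There are at least $q-3$ such choices.

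Let $N_{\ge h}$ and $N_{<h}$ be the sheaves equal to $N$ above, respectively below, a horizontal circle $h$, and zero on the other side. If $h$ misses the front of $A\cup B$, then
\begin{align*}
\Hom(N_{\ge h},F_1)&\simeq\Hom_{S^1}(N,F_1|_h),\\
\Hom(F_1,N_{<h})&\simeq\Hom_{S^1}(F_1|_h,N).
\end{align*}
The sheaf $F_2$ is the cone of $N_{\ge D}\to N_{\ge C}$, and also the fiber of $N_{<D}\to N_{<C}$. In $\Lambda$ we have $F_1|_C=E$ and $F_1|_D=0$. By the choice of $N$, both $\Hom(F_1,F_2)$ and $\Hom(F_2,F_1)$ are acyclic.

Proposition \ref{prop:quant}, applied to each summand, now shows that $\overline F=F_1\oplus F_2$ has
\[
\dim\Hev\Hom(\overline F,\overline F)=2,\qquad \dim\Hod\Hom(\overline F,\overline F)=4.
\]
Some band joins $A\cup B$ to $C\cup D$, so the map $\F_q^2\to\F_q^3$ induced by \eqref{eq:bands} has rank $1$. For any lift $F\in\Sh(K)$, the even and odd cohomology of $\Hom(F,F)$ therefore have dimensions $1$ and $6$. These are the Betti numbers of a filling of $K$.

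The automorphism group of $\overline F$ is $(\F_q^*)^2$. It acts on the three gluing isomorphisms with stabilizer the diagonal, so there are $(q-1)^2$ isomorphism classes of lifts. Altogether we obtain at least $(q-1)^5(q-3)$ classes. Each has middle wall $E\oplus N$, which is not even. By Proposition \ref{prop:K}, none of the corresponding augmentations is induced by a filling.
\end{proof}

We expect that the one torus of $K$ comes from a single isotopy class of fillings. Finiteness would already give a negative answer to Question \ref{q:main} as stated.

\begin{question}
Does $K$ have only finitely many fillings up to exact Lagrangian isotopy?
\end{question}

\begin{thebibliography}{99}

\bibitem{CGHS} C. Cao, N. Gallup, K. Hayden, J. Sabloff, \textsl{Topologically distinct Lagrangian and symplectic fillings}, Math. Res. Lett. 21 (2014), 85--99.

\bibitem{CG} R. Casals, H. Gao, \textsl{Infinitely many Lagrangian fillings}, Ann. of Math. 195 (2022), 207--249.

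\bibitem{CN} R. Casals, L. Ng, \textsl{Braid loops with infinite monodromy on the Legendrian contact DGA}, J. Topol. 15 (2022), 1927--2016.

\bibitem{Chan} B. Chantraine, \textsl{Lagrangian concordance of Legendrian knots}, Algebr. Geom. Topol. 10 (2010), 63--85.

\bibitem{EHK} T. Ekholm,K. Honda, T. K\'alm\'an, \textsl{Legendrian knots and exact Lagrangian cobordisms}, J. Eur. Math. Soc. 18 (2016), 2627--2689.

\bibitem{EN} J. Etnyre, L. Ng, \textsl{Legendrian contact homology in $\R^3$}, arXiv:1811.10966.

\bibitem{GR} H. Gao, D. Rutherford, \textsl{Non-fillable augmentations of twist knots}, arXiv:2103.03951.

\bibitem{Gui} S. Guillermou, \textsl{Sheaves and symplectic geometry of cotangent bundles}, Ast\'erisque 440 (2023).

\bibitem{GKS} S. Guillermou, M. Kashiwara, P. Schapira, \textsl{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. 161 (2012), 201--245.

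\bibitem{HR} M. Henry, D. Rutherford, \textsl{Ruling polynomials and augmentations over finite fields}, J. Topol. 8 (2015), 1--37.

\bibitem{JT} X. Jin, D. Treumann, \textsl{Brane structures in microlocal sheaf theory}, arXiv:1704.04291.

\bibitem{Kal} T. K\'alm\'an, \textsl{Contact homology and one parameter families of Legendrian knots}, Geom. Topol. 9 (2005), 2013--2078.

\bibitem{Li} W. Li, \textsl{Lagrangian cobordism functor in microlocal sheaf theory I, II}, arXiv preprints, 2021 and 2023.

\bibitem{MT} T. Mark, B. Tosun, \textsl{Fillable contact structures from positive surgery}, arXiv:2301.10122.

\bibitem{Mish} K. Mishachev, \textsl{The $N$-copy of a topologically trivial Legendrian knot}, J. Symplectic Geom. 1 (2003), 659--682.

\bibitem{NR} L. Ng, D. Rutherford, \textsl{Satellites of Legendrian knots and representations of the Chekanov--Eliashberg algebra}, Algebr. Geom. Topol. 13 (2013), 3047--3097.

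\bibitem{NRSSZ} L. Ng, D. Rutherford, V. Shende, S. Sivek, E. Zaslow, \textsl{Augmentations are sheaves}, Geom. Topol. 24 (2020), 2149--2286.

\bibitem{NT} L. Ng, L. Traynor, \textsl{Legendrian solid-torus links}, J. Symplectic Geom. 2 (2004), 411--443.

\bibitem{Pan} Y. Pan, \textsl{Exact Lagrangian fillings of Legendrian $(2,n)$ torus links}, Pacific J. Math. 289 (2017), 417--441.

\bibitem{Ru} D. Rutherford, \textsl{The Thurston--Bennequin number, Kauffman polynomial, and ruling invariants of a Legendrian link: the Fuchs conjecture and beyond}, Int. Math. Res. Not. (2006), Art. ID 78591.

\bibitem{STWZ} V. Shende, D. Treumann, H. Williams, E. Zaslow, \textsl{Cluster varieties from Legendrian knots}, Duke Math. J. 168 (2019), 2801--2871.

\bibitem{STZ} V. Shende, D. Treumann, E. Zaslow, \textsl{Legendrian knots and constructible sheaves}, Invent. Math. 207 (2017), 1031--1133.

\end{thebibliography}
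\end{document}
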